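\documentclass[10pt]{amsart}
\usepackage[leqno]{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Optimal regularity at a Neumann boundary]{Optimal regularity for an infinity Laplace equation at a Neumann boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the normal derivative of a viscosity solution of
\[ -\Delta_\infty u-\beta|Du|=f \]
decays like the cube root of the distance to a Neumann boundary. The exponent is optimal, and the estimate holds in every dimension, without convexity of the domain. We also obtain the conjectured $C^{1,1/3}$ regularity, in every dimension, along axes of reflection symmetry and for semiconcave solutions.
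\end{abstract}

\maketitle

\section{Introduction}

Armstrong, Smart, and Somersille \cite{ASS} established existence, comparison, and stability theorems for the problem
\begin{equation}\label{eq:pde}
\left\{\begin{aligned}
&-\Delta_\infty u-\beta|Du|=f && \mbox{in } \Omega,\\
&D_\nu u=0 && \mbox{on } \Gamma_N,
\end{aligned}\right.
\end{equation}
with Dirichlet data on $\partial\Omega\setminus\Gamma_N$. Here $\Delta_\infty u=|Du|^{-2}\langle D^2u\,Du,Du\rangle$. Their solutions are Lipschitz up to $\Gamma_N$ and satisfy the Neumann condition in the viscosity sense. Problems of this kind arise from tug-of-war games \cite{PSSW,CGR}.

In this article we determine how fast the normal derivative vanishes. Our main result, Theorem~\ref{thm:main}, states that
\[ |Du\cdot Dd|\le C\,d^{1/3} \]
near $\Gamma_N$, where $d$ is the distance to the boundary. In particular, the Neumann condition holds classically at every point. The exponent cannot be improved, as Aronsson's infinity harmonic function \cite{Ar}
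\begin{equation}\label{eq:aronsson}
|x_n|^{4/3}-|x_1|^{4/3}
\end{equation}
shows in the half-space $\{x_1>0\}$.

The function \eqref{eq:aronsson} is also the origin of the conjecture that infinity harmonic functions are $C^{1,1/3}$. In the plane, Savin \cite{Sa} proved $C^1$ regularity, and Evans and Savin \cite{ESa} proved $C^{1,\alpha}$ regularity. The exponent $1/3$ was recently reached by Xu \cite{Xu}, and a uniform estimate was obtained in \cite{STU}. For $n\ge3$, Evans and Smart \cite{ESm} proved everywhere differentiability, and the preprint \cite{OAI} gives an interior $C^{1,\alpha}$ estimate with an exponent that is not explicit. Regularity at a Dirichlet boundary was studied by Wang and Yu \cite{WY}, and Lipschitz regularity at a Neumann boundary by Patrizi \cite{Pa}. The closest result with the sharp exponent in all dimensions is that of Rossi, Teixeira, and Urbano \cite{RTU}, which concerns the free boundary of an obstacle problem.

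We do not settle the interior conjecture for $n\ge3$, and in those dimensions Theorem~\ref{thm:main} controls only the normal derivative. We do prove the conjectured estimate, in all dimensions, in two interior situations. The first is along an axis of reflection symmetry. The second is at any point where the solution is touched by a paraboloid. The latter covers the equation $-\Delta_\infty u=1$ with zero data on a convex domain, for which Crasta and Fragal\`a \cite{CF} proved $C^1$ regularity.

The proof of Theorem~\ref{thm:main} is a Bernstein argument, carried out on the viscosity solution itself by doubling variables, in the spirit of Barles \cite{Ba}. As in \cite{ESm}, we add $|Du|^2$ to the quantity being estimated. The new point is to give this term the degenerate weight $d^{2/3}$. With this weight, the tangential directions contribute only lower-order errors, and the leading terms are those of a one-dimensional problem.

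We state our results in Section~\ref{sec:results} and prove the boundary estimate in Section~\ref{sec:boundary}. Section~\ref{sec:rest} contains its consequences and the interior estimate.

\section{Statement of main results}\label{sec:results}

Let $\Omega\subseteq\R^n$ be open, $n\ge2$, and let $\Gamma_N$ be a relatively open, possibly empty, subset of $\partial\Omega$. We assume that, near each point of $\Gamma_N$, the set $\Omega$ lies on one side of a $C^3$ hypersurface. We write $\nu$ for the outer unit normal and $d$ for the signed distance to $\partial\Omega$, positive in $\Omega$. Thus $d$ is $C^3$ near $\Gamma_N$, and $Dd=-\nu$ on $\Gamma_N$. Throughout, $\beta\in\R$ and $f$ is bounded and continuous. Our results are local, so the Dirichlet condition plays no role.

For $\varphi\in C^2$, both $\Delta^+_\infty\varphi$ and $\Delta^-_\infty\varphi$ equal $\Delta_\infty\varphi$ where $D\varphi\ne0$. Where $D\varphi=0$, they are the largest and the smallest eigenvalue of $D^2\varphi$, respectively. We use the notion of solution of \cite{ASS}.

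\begin{definition}
A function $u\in C(\Omega\cup\Gamma_N)$ is a \emph{subsolution} of \eqref{eq:pde} if, whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x\in\Omega\cup\Gamma_N$, either
\[ -\Delta^+_\infty\varphi(x)-\beta|D\varphi(x)|\le f(x), \]
or $x\in\Gamma_N$ and $D_\nu\varphi(x)\le0$. \emph{Supersolutions} are defined using local minima, the operator $\Delta_\infty^-$, and the reversed inequalities. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

We say that $u$ is \emph{$C^{1,1/3}$ at $y$} if there are $p\in\R^n$ and $C>0$ such that
\[ |u(x)-u(y)-p\cdot(x-y)|\le C|x-y|^{4/3} \]
for all $x$ near $y$ in the domain of $u$.

\begin{thm}\label{thm:main}
Assume that $f$ is Lipschitz, that $u$ is a bounded solution of \eqref{eq:pde}, and that $x_0\in\Gamma_N$. Then there are $r_*,C>0$ such that $u$ is Lipschitz in $\Omega\cap B(x_0,r_*)$ and
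\begin{equation}\label{eq:main}
|Du\cdot Dd|\le C\,d^{1/3}\quad\mbox{a.e. in }\Omega\cap B(x_0,r_*).
\end{equation}
Consequently,
\begin{equation}\label{eq:growth}
|u(y-t\nu(y))-u(y)|\le C\,t^{4/3}
\end{equation}
for $y\in\Gamma_N\cap B(x_0,r_*/2)$ and $0\le t\le r_*/2$. The constants depend only on $\beta$, $\osc u$, the Lipschitz norm of $f$, and the geometry of $\Gamma_N$ near $x_0$.
\end{thm}

The theorem reduces the regularity problem at the boundary to an interior problem in one dimension fewer. We denote covariant derivatives along $\Gamma_N$ by $\nabla$.

\begin{cor}\label{cor:trace}
Under the hypotheses of Theorem~\ref{thm:main}, the restriction $w$ of $u$ to $\Gamma_N$ satisfies
\begin{equation}\label{eq:trace}
-C\le\langle\nabla^2w\,\nabla w,\nabla w\rangle\le C
\end{equation}
near $x_0$, in the viscosity sense. If $n=2$, then $u$ is $C^{1,1/3}$ at every point of $\Gamma_N$.
\end{cor}

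A hyperplane of symmetry acts as a Neumann boundary, so Theorem~\ref{thm:main} also has interior consequences.

\begin{cor}\label{cor:mirror}
Assume that $f$ is Lipschitz and that $u$ is a bounded solution of the equation in $B(0,1)$. Suppose that $u$ is invariant under the reflections in the hyperplanes $e_1^\perp,\dots,e_k^\perp$. Let $V$ be their intersection, and write $x=x'+y$ with $x'\in V^\perp$ and $y\in V$. Then
\[ |u(x'+y)-u(y)|\le C|x'|^{4/3}\quad\mbox{in }B(0,1/2), \]
and $w=u|_V$ satisfies \eqref{eq:trace} in $V\cap B(0,1/2)$. If $\dim V\le1$, then $u$ is $C^{1,1/3}$ at every point of $V\cap B(0,1/2)$.
\end{cor}

Our second theorem requires neither symmetry nor regularity of $f$.

\begin{thm}\label{thm:touch}
Let $u$ be an $L$-Lipschitz subsolution of the equation in $B(0,1)$, and suppose that
\begin{equation}\label{eq:parab}
u(x)\le u(0)+p\cdot x+M|x|^2\quad\mbox{in }B(0,1).
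\end{equation}
Then
\[ |u(x)-u(0)-p\cdot x|\le C|x|^{4/3}\quad\mbox{in }B(0,1), \]
where $C$ depends only on $L$, $M$, $\beta$, and $\sup|f|$.
\end{thm}

\begin{cor}\label{cor:concave}
Every subsolution is $C^{1,1/3}$ at a dense set of points of $\Omega$, and every locally semiconcave subsolution belongs to $C^{1,1/3}_{\rm loc}(\Omega)$. In particular, if $\Omega$ is bounded and convex, then the solution of
\[ -\Delta_\infty u=1\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega \]
belongs to $C^{1,1/3}_{\rm loc}(\Omega)$.
\end{cor}

Near the point $(0,\dots,0,1)$, the function \eqref{eq:aronsson} is semiconcave and even in $x_1,\dots,x_{n-1}$. Hence the exponents in both theorems and in Corollary~\ref{cor:mirror} are optimal in every dimension.

\section{The boundary estimate}\label{sec:boundary}

We first record a Lipschitz bound. For convex domains it is contained in \cite[Lemma 4.1]{ASS}; see also \cite{Pa}.

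\begin{lem}\label{lem:lip}
A bounded subsolution of \eqref{eq:pde} is Lipschitz in a neighborhood, relative to $\Omega\cup\Gamma_N$, of each point $x_0\in\Omega\cup\Gamma_N$.
\end{lem}

\begin{proof}
Suppose that $x_0\in\Gamma_N$, and choose $k$ larger than the norm of $D^2d$ near $x_0$. By Taylor's formula,
\[ \nu(x)\cdot(x-y)\ge-\tfrac k2|x-y|^2 \]
for $x\in\Gamma_N$ and $y\in\bar\Omega$ near $x_0$. Fix $y\in\bar\Omega\cap B(x_0,r_1)$, where $r_1$ is small, and set
\[ q(x):=|x-y|e^{-kd(x)}. \]
Then $D_\nu q>0$ on $\Gamma_N\setminus\{y\}$ near $x_0$. For $0<|x-y|\le2r_1$ we also have $\frac12\le|Dq|\le2$ and $|\Delta_\infty q|\le C$.

Let $\varphi:=\Lambda(q-q^{3/2})$ with $\Lambda\ge1$. If $r_1$ is small enough, then
\[ -\Delta_\infty\varphi-\beta|D\varphi|\ge\Lambda\left(\tfrac3{16}q^{-1/2}-C\right)>\sup f \]
in the punctured ball, and $D_\nu\varphi>0$ on its intersection with $\Gamma_N$. Choose $\Lambda$ so that $\varphi\ge\osc u$ on $\bar\Omega\cap\partial B(y,2r_1)$. The maximum of $u-\varphi$ over $\bar\Omega\cap\bar B(y,2r_1)$ is then attained at $y$. This gives $u(x)-u(y)\le\Lambda|x-y|$. For $x_0\in\Omega$, argue in the same way with $q(x)=|x-y|$.
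\end{proof}

The weight in our auxiliary function is
\[ \omega(t):=t^{2/3}-t^{5/6},\qquad 0<t\le\tfrac1{64}. \]
It satisfies
\begin{equation}\label{eq:omega1}
\tfrac12t^{2/3}\le\omega\le t^{2/3},\qquad 0<\omega'\le t^{-1/3},
\end{equation}
and
\begin{equation}\label{eq:omega2}
(\omega')^2+2\omega\omega''=-\tfrac7{18}t^{-1/2}+\tfrac5{12}t^{-1/3}\le-\tfrac16t^{-1/2}.
\end{equation}
The left side of \eqref{eq:omega2} vanishes for the pure power $t^{2/3}$. This identity is the source of the exponent $1/3$. The correction $-t^{5/6}$ provides the strict inequality needed to absorb errors.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We may take $x_0=0$. Choose $r\le1/256$ so that, on a neighborhood of $\bar B(0,2r)$, the boundary of $\Omega$ is contained in $\Gamma_N$, the function $d$ is $C^3$, and $u$ is $L$-Lipschitz. Below, $C$ denotes constants depending only on $r$, $L$, $\beta$, the Lipschitz norm of $f$, and the $C^3$ norm of $d$. They are independent of the parameters $\delta$ and $K$ that we now introduce.

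\smallskip
\emph{Step 1. The auxiliary function.}
For $0<\delta\le r$, define
\[ \chi(x):=(|x|-r/2)_+^4,\qquad \rho:=d+\chi+\delta. \]
On $\bar\Omega\cap B(0,2r)$ we have
\begin{equation}\label{eq:rho}
\delta\le\rho\le\tfrac1{64},\qquad |D\chi|\le4\rho^{3/4}\le\tfrac12,\qquad \tfrac12\le|D\rho|\le2.
\end{equation}
We abbreviate $\omega(\rho(x))$ to $\omega$, and similarly for $\omega'$ and $\omega''$. For $K\ge\max\{1,2L^2\}$, set
\[ E(x):=D\rho\otimes D\rho+\omega I,\qquad G(x,p):=\tfrac12\,p\cdot E(x)p-\tfrac12K\omega. \]
With the notation
\[ \pi:=p\cdot D\rho(x),\qquad S:=K-|p|^2, \]
we have $G=\frac12(\pi^2-S\omega)$.

We claim that if $K$ is large enough, independently of $\delta$, then
\begin{equation}\label{eq:claim}
m:=\esssup_{x\in\Omega\cap B(0,2r)}G(x,Du(x))\le0.
\end{equation}
Since $\chi=0$ in $B(0,r/2)$, sending $\delta\to0$ in \eqref{eq:claim} gives \eqref{eq:main} with $r_*=r/2$. Integrating along almost every normal segment and using the continuity of $u$, we then obtain \eqref{eq:growth}.

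Suppose that $m>0$. If $|p|\le L$ and $G(x,p)>0$, then $K/2\le S\le K$ and
\begin{equation}\label{eq:positive}
\tfrac14K\rho^{2/3}\le S\omega<\pi^2\le4L^2.
\end{equation}
For large $K$ this forces $\rho<(r/2)^4$, and hence $|x|<r$. By \eqref{eq:rho} and \eqref{eq:positive}, we may also take $K$ so large that $|p\cdot D\chi|<|\pi|$ for all such $(x,p)$. Since
\[ p\cdot Dd=\pi-p\cdot D\chi,\qquad Ep\cdot Dd=\pi(1+D\chi\cdot Dd)+\omega\,p\cdot Dd, \]
it follows that, for all such $(x,p)$,
\begin{equation}\label{eq:signs}
\mbox{$\pi$, $\ p\cdot Dd$, and $Ep\cdot Dd$ are nonzero and have the same sign.}
\end{equation}

\smallskip
\emph{Step 2. Doubling the variables.}
The Legendre transform of $G(x,\cdot)$ is
\[ \cL(x,h):=\tfrac12\,h\cdot E(x)^{-1}h+\tfrac12K\omega, \]
which is a $C^2$ function. For $\eta>0$, set
\[ \Psi(z,x):=\eta\,\cL\Big(x,\frac{z-x}\eta\Big). \]
Let $(z_\eta,x_\eta)$ maximize $u(z)-u(x)-\Psi(z,x)$ over $(\bar\Omega\cap\bar B(0,r))^2$, and put $h_\eta:=(z_\eta-x_\eta)/\eta$. The parameters $\delta$ and $K$ stay fixed as $\eta\to0$.

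Testing with $z=x+\eta E(x)Du(x)$ at points $x\in\Omega\cap B(0,r)$ where $u$ is differentiable, we find
\begin{equation}\label{eq:lower}
\liminf_{\eta\to0}\left[\frac{u(z_\eta)-u(x_\eta)}\eta-\cL(x_\eta,h_\eta)\right]\ge m.
\end{equation}
As $u$ is Lipschitz, the vectors $h_\eta$ are bounded. Along a subsequence, $x_\eta\to\bar x$ and $h_\eta\to h$. Define $p:=E(\bar x)^{-1}h$. We show that
\begin{equation}\label{eq:contact}
|p|\le L\quad\mbox{and}\quad G(\bar x,p)=m.
\end{equation}

We have $d\ge-O(\eta^2)$ on the segment $[x_\eta,z_\eta]$. A translation of size $O(\eta^2)$ in the direction $Dd(\bar x)$ therefore moves this segment into $\Omega$. Applying the mean value theorem to mollifications of $u$, we obtain
\[ u(z_\eta)-u(x_\eta)=\eta\,q_\eta\cdot h_\eta+O(\eta^2), \]
where $q_\eta$ lies in the closed convex hull of the essential range of $Du$ on $\Omega\cap B(\bar x,o(1))$. Any limit point $q$ of $q_\eta$ satisfies $|q|\le L$. It also satisfies $G(\bar x,q)\le m$, because $G$ is continuous and is convex in its second variable. Now \eqref{eq:lower} gives
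\[ m\le q\cdot h-\cL(\bar x,h)=G(\bar x,q)-\tfrac12(q-p)\cdot E(\bar x)(q-p). \]
Hence $q=p$, and \eqref{eq:contact} follows. In particular, $|\bar x|<r$, and \eqref{eq:positive} and \eqref{eq:signs} hold at $(\bar x,p)$.

\smallskip
\emph{Step 3. The viscosity inequalities.}
With the derivatives of $\cL$ evaluated at $(x_\eta,h_\eta)$, put
\[ p_\eta:=D_z\Psi=\cL_h,\qquad p'_\eta:=-D_x\Psi=\cL_h-\eta\cL_x. \]
Both vectors converge to $p\ne0$. The theorem on sums \cite[Theorem 3.2]{CIL}, applied on $\bar\Omega$, provides symmetric matrices $X$ and $Y$ such that
\[ (p_\eta,X)\in\bar J^{2,+}u(z_\eta),\qquad (p'_\eta,Y)\in\bar J^{2,-}u(x_\eta), \]
and
\begin{equation}\label{eq:sums}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le D^2\Psi(z_\eta,x_\eta)+\eta^2I.
\end{equation}

We check that the boundary alternative in the definition of solution applies at neither point. Note that
\[ d(z_\eta)-d(x_\eta)=\eta\,(Ep\cdot Dd+o(1)). \]
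If $\pi>0$, then \eqref{eq:signs} shows that $z_\eta\in\Omega$ for small $\eta$. It also gives $p'_\eta\cdot Dd(x_\eta)>0$, which excludes the boundary alternative for supersolutions at $x_\eta$. If $\pi<0$, then $x_\eta\in\Omega$ and $p_\eta\cdot Dd(z_\eta)<0$, which excludes the boundary alternative for subsolutions at $z_\eta$. These conditions are open, so they also apply to the jets approximating $(p_\eta,X)$ and $(p_\eta',Y)$. Writing
\[ F(x,q):=f(x)|q|^2+\beta|q|^3, \]
we conclude that
\[ \langle Xp_\eta,p_\eta\rangle\ge-F(z_\eta,p_\eta),\qquad \langle Yp'_\eta,p'_\eta\rangle\le-F(x_\eta,p'_\eta). \]

Fix $\lambda\in\R$, and apply \eqref{eq:sums} to the vector $((1+\eta\lambda)p_\eta,\,p'_\eta)$. The linear map $(z,x)\mapsto(x,(z-x)/\eta)$ sends this vector to $(p'_\eta,\lambda p_\eta+\cL_x)$. Writing $D^2\cL[\,\cdot\,]$ for the quadratic form of the Hessian, we get
\[ F(x_\eta,p'_\eta)-(1+\eta\lambda)^2F(z_\eta,p_\eta)\le\eta\,D^2\cL\big[(p'_\eta,\lambda p_\eta+\cL_x)\big]+O(\eta^2). \]
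Divide by $\eta$ and send $\eta\to0$. The function $F$ is locally Lipschitz, $|h|\le C$, and $\cL_x(\bar x,h)=-G_x(\bar x,p)$. Therefore
\begin{equation}\label{eq:key}
-C\,(1+|\lambda|+|G_x|)\le D^2\cL(\bar x,h)\big[(p,v)\big],\qquad v:=\lambda p-G_x.
\end{equation}

\smallskip
\emph{Step 4. The contradiction.}
All quantities are now evaluated at $(\bar x,p)$. A dot denotes differentiation in $x$ in the direction $p$, with $p$ held fixed. Thus $\dot\rho=\pi$, while $\dot\pi$ and $\ddot\pi$ are bounded by $C$. Differentiating $E^{-1}$ twice gives
\begin{equation}\label{eq:hess}
D^2\cL\big[(p,v)\big]=(v-\dot Ep)\cdot E^{-1}(v-\dot Ep)-\ddot G.
\end{equation}
We compute
\begin{align*}
G_x&=\pi D^2\rho\,p-\tfrac12S\omega'D\rho,\\
\dot Ep&=\pi D^2\rho\,p+\dot\pi\,D\rho+\omega'\pi\,p,\\
\ddot G&=\dot\pi^2+\pi\ddot\pi-\tfrac12S(\omega''\pi^2+\omega'\dot\pi).
\end{align*}
Choose $\lambda:=\omega'\pi$. This cancels the last term of $\dot Ep$ and leaves
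\[ v-\dot Ep=\left(\tfrac12S\omega'-\dot\pi\right)D\rho-2\pi D^2\rho\,p. \]
We have
\[ E^{-1}D\rho=\frac{D\rho}{|D\rho|^2+\omega},\qquad E^{-1}\le\omega^{-1}I. \]
Together with \eqref{eq:omega1} and \eqref{eq:rho}, these yield
\[ (v-\dot Ep)\cdot E^{-1}(v-\dot Ep)\le\tfrac14S^2(\omega')^2+C\left(K\rho^{-1/3}+\pi^2\rho^{-2/3}\right). \]
Moreover,
\[ -\ddot G\le\tfrac12S\omega''\pi^2+CK\rho^{-1/3},\qquad 1+|\lambda|+|G_x|\le CK\rho^{-1/3}. \]
Inserting these bounds into \eqref{eq:key} and \eqref{eq:hess}, we obtain
\begin{equation}\label{eq:last}
0\le\tfrac14S^2(\omega')^2+\tfrac12S\omega''\pi^2+C\left(K\rho^{-1/3}+\pi^2\rho^{-2/3}\right).
\end{equation}

By \eqref{eq:positive}, $S<\pi^2/\omega$. Using \eqref{eq:omega1} and \eqref{eq:omega2}, we bound the first two terms on the right of \eqref{eq:last} by
\[ \frac{S\pi^2}{4\omega}\left((\omega')^2+2\omega\omega''\right)\le-\frac1{48}K\pi^2\rho^{-7/6}. \]
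Again by \eqref{eq:positive}, $K\le4\pi^2\rho^{-2/3}$, so the remaining terms are at most $C\pi^2\rho^{-1}$. Since $\pi\ne0$, it follows that $K\le C\rho^{1/6}\le C$. This is false for large $K$, which proves \eqref{eq:claim}.
\end{proof}

\section{Traces, symmetry, and semiconcavity}\label{sec:rest}

We begin with the consequences of Theorem~\ref{thm:main}. They use the following one-dimensional fact.

\begin{lem}\label{lem:1d}
If $w$ is Lipschitz on an interval and $-C\le(w')^2w''\le C$ in the viscosity sense, then $(w')^3$ is Lipschitz. In particular, $w\in C^{1,1/3}$.
\end{lem}

\begin{proof}
The sup-convolutions $w_j$ of $w$ are semiconvex and, on compact subintervals, satisfy $(w_j')^2w_j''\ge-C$ almost everywhere. The singular part of $w_j''$ is nonnegative, so $(w_j')^3+3Cs$ is nondecreasing in $s$. By Helly's theorem, a subsequence of $w_j'$ converges almost everywhere, and its limit must be $w'$. Thus $(w')^3+3Cs$ is nondecreasing off a null set. Now apply the same argument to $-w$.
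\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:trace}]
Let $P(x):=x-d(x)Dd(x)$ be the projection onto $\Gamma_N$, and let $A$ be twice the constant in \eqref{eq:growth}. Suppose that $\phi\in C^2(\Gamma_N)$ and that $w-\phi$ has a strict local maximum at a point $y_0$ near $x_0$. Set
\[ \kappa(t):=A(t^2+\delta^2)^{2/3}-\delta t,\qquad \psi:=\phi\circ P+\kappa(d). \]
By \eqref{eq:growth}, the function $u-\phi\circ P-Ad^{4/3}$ has a strict local maximum at $y_0$. Hence $u-\psi$ has local maxima at points $x_\delta\to y_0$ as $\delta\to0$. Since $D_\nu\psi=\delta>0$ on $\Gamma_N$, the definition of subsolution gives
\[ \langle D^2\psi\,D\psi,D\psi\rangle\ge-F(x_\delta,D\psi)\quad\mbox{at }x_\delta. \]
This inequality is trivial if $D\psi(x_\delta)=0$.

Because $D(\phi\circ P)\cdot Dd=0$, the left side equals
\[ \left\langle\left(D^2(\phi\circ P)+\kappa'D^2d\right)D\psi,D\psi\right\rangle+\kappa''(\kappa')^2. \]
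Here $\kappa'(d(x_\delta))\to0$, and $|\kappa''|(\kappa')^2\le C$ uniformly for $\delta\le1$. Also $|\nabla\phi(y_0)|\le L$. Letting $\delta\to0$, we obtain $\langle\nabla^2\phi\,\nabla\phi,\nabla\phi\rangle\ge-C$ at $y_0$. The opposite inequality at minima is proved in the same way, and \eqref{eq:trace} follows.

If $n=2$, Lemma~\ref{lem:1d} shows that $w\circ P\in C^{1,1/3}$. Since $|u-w\circ P|\le Cd^{4/3}$, the last assertion follows.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:mirror}]
We first check that a solution which is even in $x_1$ satisfies the Neumann condition in $\{x_1>0\}$. Suppose that $u-\varphi$ has a local maximum, relative to $\{x_1\ge0\}$, at a point $z$ with $z_1=0$, and that $\varphi_{x_1}(z)=-c<0$. We may assume that $u(z)=\varphi(z)$. By evenness, for every $N>0$ we have, near $z$,
\[ u(x)\le\varphi(0,x_2,\dots,x_n)-\tfrac c2|x_1|\le\varphi(0,x_2,\dots,x_n)+\tfrac c4x_1-Nx_1^2. \]
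The function on the right touches $u$ from above at $z$, and its infinity Laplacian there tends to $-\infty$ as $N\to\infty$. This contradicts the equation. Hence $D_\nu\varphi(z)\le0$. The supersolution condition is verified in the same way.

Theorem~\ref{thm:main}, Lemma~\ref{lem:lip}, and a covering argument now give
\[ |Du\cdot e_i|\le C|x\cdot e_i|^{1/3}\quad\mbox{a.e. in }B(0,3/4),\quad i=1,\dots,k. \]
The vectors $e_i$ span $V^\perp$, so $|D_{x'}u|\le C|x'|^{1/3}$. Integration yields the first assertion. To obtain \eqref{eq:trace}, repeat the previous proof with the test function
\[ \psi(x):=\phi(y)+A(|x'|^2+\delta^2)^{2/3}. \]
The last assertion follows from the first and, when $\dim V=1$, from Lemma~\ref{lem:1d}.
\end{proof}

We turn to Theorem~\ref{thm:touch}. As in \cite{ASS}, write
\[ u^t(x):=\max_{\bar B(x,t)}u. \]
The next lemma is a form of the increasing slope estimate of Crandall, Evans, and Gariepy \cite{CEG}; compare \cite[Lemma 3.1]{ASS}.

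\begin{lem}\label{lem:slope}
Let $k>0$, and let $u$ satisfy $-\Delta_\infty u\le k$ near $\bar B(x,s)$. Then
\[ \frac{u^t(x)-u(x)}t\le\frac{u^s(x)-u(x)}s+2ks\quad\mbox{for }0<t\le s. \]
\end{lem}

\begin{proof}
Denote the right side by $a$, so that $a\ge2ks$, and set
\[ \varphi(y):=u(x)+a|y-x|-k|y-x|^2. \]
Then $\varphi\ge u$ at $x$ and on $\partial B(x,s)$. In the punctured open ball, $D\varphi\ne0$ and $-\Delta_\infty\varphi=2k>k$. Hence $u\le\varphi$ in the ball, and so $u^t(x)\le u(x)+at$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:touch}]
We may assume that $u(0)=0$ and $M\ge0$. We have $|p|\le L$, and we write $p=|p|e$ with $|e|=1$. Since $u$ is $L$-Lipschitz, it satisfies $-\Delta_\infty u\le k$ with $k:=\sup|f|+|\beta|L+1$. It suffices to prove the lower bound for $u(x)$ when
\[ 0<s:=|x|^{2/3}\le\tfrac1{10}. \]

By \eqref{eq:parab}, $u(-te)\le-|p|t+Mt^2$, while $u^t(-te)\ge u(0)=0$. Applying Lemma~\ref{lem:slope} at the point $-te$ and sending $t\to0$, we get
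\[ u^s(0)\ge|p|s-2ks^2. \]
Choose $y\in\bar B(0,s)$ with $u(y)=u^s(0)$. Another use of \eqref{eq:parab} gives $|p|(s-e\cdot y)\le Cs^2$. Since $|y-se|^2\le2s(s-e\cdot y)$ and $|p|\le L$, we deduce that
\[ |p|\,|y-se|\le Cs^{3/2}. \]

Let $t:=|y-x|\le2s$. Then
\[ t\le\frac{t^2+s^2}{2s}\le s-\frac{x\cdot y}s+\frac{|x|^2}{2s}. \]
Recalling that $|x|=s^{3/2}$, we obtain
\begin{equation}\label{eq:t}
|p|t\le|p|s-p\cdot x+Cs^2.
\end{equation}
Now apply Lemma~\ref{lem:slope} at $x$, with radii $t$ and $2t$, and bound $u^{2t}(x)$ using \eqref{eq:parab}. This gives
\begin{align*}
|p|s-2ks^2\le u(y)\le u^t(x)&\le\tfrac12u(x)+\tfrac12u^{2t}(x)+4kt^2\\
&\le\tfrac12u(x)+\tfrac12p\cdot x+|p|t+Cs^2,
\end{align*}
where the use of the lemma is unnecessary if $t=0$. In view of \eqref{eq:t},
\[ u(x)-p\cdot x\ge-Cs^2=-C|x|^{4/3}.\qedhere \]
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:concave}]
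Subsolutions are locally Lipschitz by Lemma~\ref{lem:lip}. Any continuous function is touched from above by paraboloids at a dense set of points. At each such point, Theorem~\ref{thm:touch} applies after a translation and a dilation.

A locally semiconcave function is touched in this way at every point, with locally uniform opening. The resulting pointwise estimates are then locally uniform, which implies that $u\in C^{1,1/3}_{\rm loc}(\Omega)$.

Finally, Crasta and Fragal\`a \cite{CF} proved that if $\Omega$ is bounded and convex, then the solution of $-\Delta_\infty u=1$ with zero boundary values has a concave square root. This solution is therefore locally semiconcave.
\end{proof}

\end{document}
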